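\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\HFLhat}{\widehat{\mathit{HFL}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\grw}{\operatorname{gr}_{\mathbf{w}}}
\newcommand{\grz}{\operatorname{gr}_{\mathbf{z}}}
\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
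\DeclareMathOperator{\Ext}{Ext}

\title{The link Floer complex of the Borromean rings, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hendricks, Stoffregen and Zemke's formula for the full link Floer complex of the Borromean rings. Because the link is alternating, its complex has a model with linear differential. We map the proposed complex into this model one generator at a time. The obstruction to doing so is a single element of $\Z/2$, and its value is forced. The proof needs no free resolution, no $A_\infty$-deformation theory and no computer. We also show by hand that the complex is not formal.
\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary computation of the link Floer complex $\cCFL(\cB)$ of the Borromean rings $\cB$. The ground ring is
\[
\cR_3=\bF[W_1,Z_1,W_2,Z_2,W_3,Z_3],\qquad \bF=\Z/2.
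\]

We first describe the answer, which was found by Hendricks, Stoffregen and Zemke \cite{HSZ}. For $i=1,2,3$, let $B_i$ be the free complex over $\bF[W_i,Z_i]$ with basis $1,w,z,\theta$ and differential
\begin{equation}\label{eq:box}
\theta\mapsto Z_iw+W_iz,\qquad w\mapsto W_i\cdot 1,\qquad z\mapsto Z_i\cdot 1,\qquad 1\mapsto 0.
\end{equation}
A basis of $B_1\otimes_{\bF}B_2\otimes_{\bF}B_3$ is given by the three-letter \emph{words} $abc=a\otimes b\otimes c$. Deleting $111$ and $\theta\theta\theta$ leaves a subquotient complex $(\cC_0,\partial_0)$ on $62$ words. The complex $\cC(\cB)$ is freely generated by these words and two further elements $\bX,\bY$. Its differential is $\partial_0+\alpha$, where $\partial_0\bX=\partial_0\bY=0$,
\begin{equation}\label{eq:XY}
\alpha(\bX)=Z_1(w11)+Z_3(11w),\qquad \alpha(\bY)=Z_2(1w1)+Z_3(11w),
\end{equation}
and $\alpha$ vanishes on all words except the following six:
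\begin{equation}\label{eq:beta}
\begin{aligned}
\alpha(\theta ww)&=W_3(1w1),&\qquad \alpha(\theta\theta w)&=Z_1(w1w)+W_3(\bX+\bY),\\
\alpha(w\theta w)&=W_1(11w),& \alpha(\theta w\theta)&=Z_3(1ww)+W_2\bX,\\
\alpha(ww\theta)&=W_2(w11),& \alpha(w\theta\theta)&=Z_2(ww1)+W_1\bY.
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{HSZ}}]\label{thm:main}
There is a grading preserving homotopy equivalence $\cCFL(\cB)\simeq\cC(\cB)$ of complexes over $\cR_3$.
\end{thm}

The gradings on $\cC(\cB)$ are specified in Section~\ref{sec:candidates}.

A complex is \emph{formal} if it is homotopy equivalent to a free resolution of its homology. Borodzik, Liu and Zemke \cite{BLZ} asked whether every L-space link has a formal link Floer complex. The answer is yes for knots \cite{OSLens}, for plumbed links \cite{BLZ} and for links with two components \cite{CZZ}. The Borromean rings are an L-space link, and they show that the general answer is no.

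\begin{thm}[\cite{HSZ}]\label{thm:nonformal}
No free resolution of the homology of $\cCFL(\cB)$ is homotopy equivalent to $\cCFL(\cB)$ over $\cR_3$.
\end{thm}

Here is an outline of our proof of Theorem~\ref{thm:main}. Since $\cB$ is alternating, $\cCFL(\cB)$ has a model $\cM$ with $64$ generators whose differential has linear coefficients. Since $\cB$ is an L-space link, each graded piece of the homology of $\cM$ is $0$ or $\bF$. Thus the obstruction to extending a chain map into $\cM$ over one more generator is an element of $\bF$. For most generators it vanishes by parity. The rest of the obstructions reduce to one number $\epsilon\in\bF$, and we obtain a chain map $\cC^\epsilon\to\cM$. Here $\cC^1=\cC(\cB)$, and $\cC^0$ is the same complex without the terms \eqref{eq:beta}. This map is injective, hence an isomorphism by a count of generators. Finally, the homology of $\cC^0$ is visibly too large, so $\epsilon=1$.

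\subsection{Relation to earlier work}

The proof in \cite{HSZ} begins with a presentation of the homology, from which Macaulay2 produces a free resolution on $66$ generators and the relevant $\Ext$ groups. The authors then show that the link Floer complex is a deformation of the resolution, develop an obstruction theory to classify such deformations, and solve for the nontrivial one. Our argument replaces all of these steps, and uses no result of \cite{HSZ}.

We do owe to \cite{HSZ} the complex $\cC(\cB)$, the idea of deciding between an undeformed and a deformed candidate, and the comparison of $66$ with $64$ behind Theorem~\ref{thm:nonformal}. Our topological inputs are also theirs, namely the $H$-function of $\cB$ and the theorem of Ozsv\'ath and Szab\'o on alternating links. The difference is that we use the Maslov gradings supplied by the latter theorem, and not only the rank.

Using thinness to pin down a Floer complex is a familiar method; see \cite{OSLinks} for two-bridge links and \cite{Petkova} for knots. That the $H$-function of an L-space link determines its homology as a module is observed in \cite{BLZ}. Our injectivity argument is the usual test on the socle of a module over an exterior algebra, translated to linear complexes as in the Bernstein--Gel'fand--Gel'fand correspondence \cite{EFS}; we give it directly. We do not revisit the general formality criterion or the link involution, which are also treated in \cite{HSZ}.

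\subsection{Organization}

Section~\ref{sec:background} fixes conventions and states the results we quote. In Section~\ref{sec:homology} we construct the model $\cM$ and prove Theorem~\ref{thm:nonformal}. In Section~\ref{sec:identify} we prove Theorem~\ref{thm:main}.

\section{Background on link Floer homology}\label{sec:background}

For an oriented link $L\subset S^3$ with $n$ components, the complex $\cCFL(L)$ of \cite{OSLinks} is free and finitely generated over $\bF[W_1,Z_1,\dots,W_n,Z_n]$. We write $\cHFL(L)$ for its homology and put $U_i=W_iZ_i$. Setting all the variables to zero and then taking homology gives $\HFLhat(L)$.

The complex carries a Maslov grading $\grw$ and an Alexander grading $A=(A_1,\dots,A_n)$. The differential lowers $\grw$ by one and preserves $A$. If $e_i$ is the $i$th standard basis vector, then
\[
(\grw,A)(W_i)=(-2,-e_i),\qquad (\grw,A)(Z_i)=(0,e_i).
\]
The second Maslov grading is $\grz=\grw-2\sum_iA_i$. We will mostly work with
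\[
\delta=\tfrac12(\grw+\grz)=\grw-\textstyle\sum_iA_i,
\]
which is lowered by one by the differential and by each variable.

\begin{thm}[{\cite[Theorem 1.3]{OSLinks}}]\label{thm:alternating}
Suppose that $L$ has $n>1$ components, signature $\sigma$, and a connected alternating projection. Write
\[
\prod_{i=1}^n\bigl(t_i^{1/2}-t_i^{-1/2}\bigr)\cdot\Delta_L=\sum_s a_st^s,
\]
where $\Delta_L$ is the symmetrized multivariable Alexander polynomial. Then the part of $\HFLhat(L)$ in Alexander grading $s$ has dimension $|a_s|$ and lies in $\delta$-grading $(\sigma-n+1)/2$.
\end{thm}

The part of $\cCFL(L)$ in Alexander grading $s$ is the complex usually denoted $\mathfrak A^-(L,s)$. The $U_i$ all induce the same map $U$ on its homology. If $L$ is an L-space link, this homology is a copy of $\bF[U]$ for every $s$, and its generator has $\grw=-2H_L(s)$, where $H_L$ is the $H$-function; see \cite{Liu} and \cite[Section 2]{GLLM}. In this case $H_L$ is determined by the Alexander polynomials of $L$ and its sublinks \cite{GN}.

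The Borromean rings are an L-space link \cite[Example 3.1]{Liu}, and by \cite[Example 3.14]{GLLM},
\begin{equation}\label{eq:H}
H_{\cB}(0)=1,\qquad H_{\cB}(s)=\sum_{i=1}^3\max(-s_i,0)\quad\text{for }s\in\Z^3\setminus\{0\}.
\end{equation}
They are also alternating, with $\Delta_{\cB}=\pm\prod_{i=1}^3(t_i^{1/2}-t_i^{-1/2})$. Their signature is zero, since they are amphichiral and have vanishing linking numbers.

\section{The homology of the Borromean rings}\label{sec:homology}

\subsection{A linear model}

For $s\in\Z^3$, write $\|s\|=|s_1|+|s_2|+|s_3|$. If $V$ is a vector space, \emph{degree} in $\cR_3\otimes V$ means degree as a polynomial in the six variables. In particular $V$ is the part of degree zero.

\begin{prop}\label{prop:model}
The complex $\cCFL(\cB)$ is graded homotopy equivalent to a complex $\cM=(\cR_3\otimes V,\partial)$ with the following properties.
\begin{enumerate}
\item The space $V$ has dimension $64$ and lies in $\delta$-grading $-1$. The differential raises degree by one.
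\item For $k\ge0$, let $\cH_k(s)$ be the homology of $\cM$ in degree $k$ and Alexander grading $s$. Then $\cH_k(s)\cong\bF$ if $k+1-\|s\|$ is even and nonnegative, and $\cH_k(s)=0$ otherwise.
\item Each of the six variables acts injectively on the homology of $\cM$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a homogeneous basis of $\cCFL(\cB)$, and cancel pairs of generators joined by an arrow with coefficient $1$ until no such arrow remains. The result has the form $\cR_3\otimes V$ with $V\cong\HFLhat(\cB)$. The polynomial in Theorem~\ref{thm:alternating} is $\pm\prod_i(t_i-2+t_i^{-1})$, so $V$ has dimension $4^3=64$ and lies in $\delta$-grading $-1$. Hence an element of degree $k$ has $\delta=-1-k$. Since $\partial$ lowers $\delta$ by one, (1) follows.

In Alexander grading $s$ the homology is a copy of $\bF[U]$, whose generator has $\delta=-2H_{\cB}(s)-\sum_is_i$. By \eqref{eq:H}, this equals $-\|s\|$ if $s\neq0$ and $-2$ if $s=0$. So the generator has degree $\|s\|-1$ if $s\ne0$ and degree $1$ if $s=0$. As $U$ has degree two, we get (2). Finally, $W_iZ_i$ acts as the injective map $U$, which gives (3).
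\end{proof}

Call an element of $\cM$ \emph{homogeneous} if it lies in one degree and one Alexander grading. For a homogeneous cycle $c$, define $\cls{c}\in\bF$ to be $0$ if $c$ is a boundary and $1$ otherwise. Parts (2) and (3) of the proposition immediately give three rules.
\begin{enumerate}
\item[(R1)] We have $\cls{c+c'}=\cls{c}+\cls{c'}$ for cycles of the same degree and Alexander grading, and $\cls{vc}=\cls{c}$ for each variable $v$.
\item[(R2)] If $c$ has degree one and $\sum_iA_i(c)$ is odd, then $\cls{c}=0$.
\item[(R3)] For each $s\in\{\pm e_1,\pm e_2,\pm e_3\}$ there is a cycle $g_s\in V$ in Alexander grading $s$ with $\cls{g_s}=1$.
\end{enumerate}

\subsection{Nonformality}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:nonformal}]
Let $S=\cR_3/(U_1+U_3,\,U_2+U_3)$, and let $\frn\subset S$ be the ideal generated by the variables. Passing to $S$ identifies two monomials exactly when they have the same degree and Alexander grading. So $\frn$ has a basis of monomials, with one element of degree $k+1$ and Alexander grading $s$ for each pair $(k,s)$ such that $\cH_k(s)\ne0$. Send this element to the nonzero class in $\cH_k(s)$. By (R1), this defines an isomorphism of $\cR_3$-modules $\frn\cong\cHFL(\cB)$.

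The modules $S$ and $\bF=S/\frn$ are quotients of $\cR_3$ by regular sequences, consisting of two quadratic forms and of six linear forms respectively. Their Koszul resolutions \cite[Section 4.5]{Weibel} show that $\Tor_i^{\cR_3}(S,\bF)$ has dimension $\binom2i$ and lies in degree $2i$, while $\Tor_i^{\cR_3}(\bF,\bF)$ has dimension $\binom6i$ and lies in degree $i$. The map between these groups induced by $S\to\bF$ is therefore zero for $i>0$, and it is an isomorphism for $i=0$. The long exact sequence of $0\to\frn\to S\to\bF\to0$ gives
\[
\dim\Tor_*^{\cR_3}(\frn,\bF)=(2^2-1)+(2^6-1)=66.
\]
If $\cCFL(\cB)$ were homotopy equivalent to a free resolution of $\frn$, then setting the variables to zero would give $\dim\HFLhat(\cB)=66$. But this dimension is $64$.
\end{proof}

\section{Identifying the complex}\label{sec:identify}

\subsection{Two candidates}\label{sec:candidates}

Give the letters $1,w,z,\theta$ the \emph{weights} $0,1,1,2$. The weight of a word is the sum of the weights of its letters, and $\bX$ and $\bY$ have weight $2$. The generators of $\cC(\cB)$ thus have weights $1$ through $5$.

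Write $\partial_B$ for the differential of $B_1\otimes B_2\otimes B_3$. A \emph{face} of a word $x$ is a word appearing in $\partial_Bx$. By \eqref{eq:box}, a face is obtained by changing one $\theta$ to $w$ or $z$, or by changing one $w$ or $z$ to $1$. A word of weight $k$ has $k$ faces, and the coefficient of each is a single variable.

For a word $x$, let $A_i(x)$ be $1$ if the $i$th letter is $z$, $-1$ if it is $w$, and $0$ otherwise. Put $A(\bX)=A(\bY)=0$, and place all generators in $\delta$-grading $-1$. This determines $\grw$ and $\grz$. Note that for every generator $x$,
\begin{equation}\label{eq:parity}
\textstyle\sum_iA_i(x)\equiv\operatorname{weight}(x)\pmod2.
\end{equation}

Split the differential of $\cC(\cB)$ as $d+\beta$, where $d$ consists of $\partial_0$ and the terms \eqref{eq:XY}, and $\beta$ consists of the terms \eqref{eq:beta}. Both maps preserve $A$ and have linear coefficients. The map $d$ lowers weight by one, and $\beta$ lowers it by three. For $\epsilon\in\bF$, let $\cC^\epsilon$ be the module $\cC(\cB)$ equipped with
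\[
\partial^\epsilon=d+\epsilon\beta.
\]

\begin{lem}\label{lem:complex}
Both $\cC^0$ and $\cC^1=\cC(\cB)$ are chain complexes.
\end{lem}

\begin{proof}
We have $d^2=0$, because $\partial_0^2=0$ and $d$ vanishes in weight $1$. For reasons of weight $\beta^2=0$, and $d\beta=\beta d$ need only be checked in weight $5$. If a word of weight $5$ contains $z$, then $\beta$ kills it and all its faces. For the other three words,
\begin{align*}
d\beta(\theta\theta w)&=U_1(11w)+Z_2W_3(1w1)=\beta d(\theta\theta w),\\
d\beta(\theta w\theta)&=U_3(1w1)+Z_1W_2(w11)=\beta d(\theta w\theta),\\
d\beta(w\theta\theta)&=U_2(w11)+Z_3W_1(11w)=\beta d(w\theta\theta).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:injective}
For $k\geq2$, the map $d$ is injective on the $\bF$-span of the generators of weight $k$.
\end{lem}

\begin{proof}
Suppose that $d(u+a\bX+b\bY)=0$, where $u$ is a sum of words of weight $k$ and $a,b\in\bF$. Regard this as an equation in $B_1\otimes B_2\otimes B_3$ and apply $\partial_B$. Since $du=\partial_Bu$, we find $a(U_1+U_3)+b(U_2+U_3)=0$, so $a=b=0$. Now a word is determined by any one of its faces together with the coefficient of that face. Hence there is no cancellation in $\partial_Bu$, and $u=0$.
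\end{proof}

\subsection{The comparison map}

\begin{prop}\label{prop:map}
For some $\epsilon\in\bF$ there is an $\cR_3$-linear chain map $\phi\colon\cC^\epsilon\to\cM$ which sends each generator $x$ to an element of $V$ in Alexander grading $A(x)$, and such that $\phi(x)=g_{A(x)}$ when $x$ has weight $1$.
\end{prop}

\begin{proof}
We define $\phi$ in order of increasing weight. Suppose that $\phi$ is a chain map on the subcomplex of weights less than $k$, and let $x$ be a generator of weight $k$. Then $\phi(\partial^\epsilon x)$ is a cycle of degree one and Alexander grading $A(x)$. If
\begin{equation}\label{eq:obstruction}
\cls{\phi(\partial^\epsilon x)}=0,
\end{equation}
then this cycle is the boundary of an element of $V$ in Alexander grading $A(x)$, which we may take as $\phi(x)$. Since $\partial^\epsilon=d$ in weights at most $3$, we can postpone the choice of $\epsilon$ until weight $4$.

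\smallskip
\emph{Weight 1.} Here $dx=0$, and we set $\phi(x)=g_{A(x)}$.

\smallskip
\emph{Weight 2.} Here $dx$ has two terms, each a variable times a word of weight $1$. By (R1) and (R3), $\cls{\phi(dx)}=1+1=0$.

\smallskip
\emph{Weight 3.} Equation \eqref{eq:obstruction} holds by (R2) and \eqref{eq:parity}.

\smallskip
\emph{Weight 4.} For a word $x$ of weight $4$, put $o(x)=\cls{\phi(dx)}$. We first adjust $\phi$ in weight $3$ so that
\begin{equation}\label{eq:normalize}
o(x)=0\quad\text{whenever $x$ contains the letter $z$.}
\end{equation}
Suppose that $x$ contains $z$ and $o(x)=1$. Change one $z$ of $x$ to $1$, and call the result $t$. The letters of $t$ are $\theta$, $1$, and one of $w,z$, so $A(t)=\pm e_i$ for some $i$. Add the cycle $g_{A(t)}$ to $\phi(t)$. Then $\phi$ is still a chain map in weights at most $3$. By (R1), the value of $o$ changes on exactly the three words having $t$ as a face. One of these is $x$, and the other two contain fewer $z$'s than $x$. (For example, $\theta1z$ is a face of $\theta zz$, $\theta wz$ and $\theta1\theta$.) Treating first the words with two $z$'s and then those with one, we achieve \eqref{eq:normalize}.

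Next let $y$ be a word of weight $5$, and write $dy=\sum_xv_x\,x$, where $x$ runs over the faces of $y$ and each $v_x$ is a variable. Then $\sum_xv_x\,\phi(dx)=\phi(d^2y)=0$, so (R1) gives
\begin{equation}\label{eq:cocycle}
\sum_{x\text{ a face of }y}o(x)=0.
\end{equation}
The only face of $\theta\theta z$ without a $z$ is $\theta\theta1$. Hence \eqref{eq:normalize} and \eqref{eq:cocycle} give $o(\theta\theta1)=0$, and likewise $o(\theta1\theta)=o(1\theta\theta)=0$. Thus $o$ vanishes except possibly on $\theta ww$, $w\theta w$ and $ww\theta$. Taking $y=\theta\theta w$ and $y=\theta w\theta$ in \eqref{eq:cocycle}, we get
\[
o(w\theta w)=o(\theta ww)=o(ww\theta).
\]
Define $\epsilon$ to be this common value.

The map $\beta$ sends each of these three words to a variable times a word of weight $1$, and it kills the other words of weight $4$. So $\cls{\phi(\beta x)}$ is $1$ on these three words and $0$ on the others. Therefore, for every $x$ of weight $4$,
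\[
\cls{\phi(\partial^\epsilon x)}=o(x)+\epsilon\cls{\phi(\beta x)}=0.
\]

\smallskip
\emph{Weight 5.} Equation \eqref{eq:obstruction} again holds by (R2) and \eqref{eq:parity}.
\end{proof}

\begin{rem}
The step in weight $4$ plays the part of the computer calculation in \cite{HSZ} that the relevant graded piece of $\Ext^3_{\cR_3}(\cHFL(\cB),\cHFL(\cB))$ is one-dimensional.
\end{rem}

\subsection{Proof of the main theorem}

Together with Proposition~\ref{prop:model}, the following statement proves Theorem~\ref{thm:main}.

\begin{thm}
The complexes $\cC(\cB)$ and $\cM$ are isomorphic as graded complexes over $\cR_3$.
\end{thm}

\begin{proof}
Take $\epsilon$ and $\phi\colon\cC^\epsilon\to\cM$ from Proposition~\ref{prop:map}. The map $\phi$ preserves $A$ and $\delta$, hence all the gradings. Let $D$ be the $\bF$-span of the $64$ generators of $\cC^\epsilon$, so that $\phi(D)\subseteq V$.

We claim that $\phi$ is injective on $D$. If not, choose a nonzero $u\in D$ with $\phi(u)=0$ for which the highest weight $k$ occurring in $u$ is as small as possible. The six cycles $g_s$ are nonzero and have distinct Alexander gradings, so $k\ge2$. Write $\partial^\epsilon u=\sum_vv\,u_v$, where $v$ runs over the six variables and each $u_v\in D$ involves only weights less than $k$. Then
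\[
\sum_vv\,\phi(u_v)=\partial\phi(u)=0,
\]
and since each $\phi(u_v)$ lies in $V$, each $\phi(u_v)$ is zero. By the choice of $u$, every $u_v$ is zero, so $\partial^\epsilon u=0$. In particular $d$ kills the weight $k$ part of $u$. This contradicts Lemma~\ref{lem:injective} and proves the claim.

As $\dim D=\dim V=64$, the map $\phi$ takes $D$ isomorphically onto $V$. Hence $\phi$ is an isomorphism of complexes.

It remains to see that $\epsilon=1$. Suppose that $\epsilon=0$. Then $c=\partial_B(\theta\theta\theta)$ is a nonzero homogeneous cycle of $\cC^0$, of weight $5$. By (R1), the cycle $(U_1+U_2)\phi(c)$ is a boundary in $\cM$, so $(U_1+U_2)c$ is a boundary in $\cC^0$. This is impossible, because boundaries in $\cC^0$ involve only weights at most $4$. Therefore $\epsilon=1$, and $\phi$ is an isomorphism from $\cC(\cB)$ to $\cM$.
\end{proof}

\end{document}
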